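\documentclass[12pt,a4paper]{amsart}
\usepackage{amssymb,enumerate}
\usepackage{hyperref}

\newcommand{\GG}{{\mathbb{G}}}
\newcommand{\QQ}{{\mathbb{Q}}}
\newcommand{\ZZ}{{\mathbb{Z}}}
\newcommand{\ba}{\mathbf a}
\newcommand{\bu}{\mathbf u}
\newcommand{\cF}{\mathcal F}
\newcommand{\cH}{\mathcal H}
\newcommand{\cX}{\mathcal X}
\newcommand{\Ind}{{\operatorname{Ind}}}
\newcommand{\Irr}{{\operatorname{Irr}}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\tu}{{\widetilde u}}

\let\ga=\gamma
\let\La=\Lambda
\let\la=\lambda
\let\vhi=\varphi
\let\tht=\theta
\let\ze=\zeta

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}

\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{defn}[thm]{Definition}
\newtheorem{exmp}[thm]{Example}

\numberwithin{equation}{section}

\begin{document}

\title[Block orthogonality for $\ZZ_\ell$-spetses]{Block orthogonality for
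  $\ZZ_\ell$-spetses\\ via the Sylow normaliser}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\GG$ be a simply connected $\ZZ_\ell$-spets whose Weyl group $W$ has order
prime to $\ell$, and let $q\equiv1\pmod\ell$. Kessar, Malle and Semeraro
assigned values on $\ell$-elements to the characters in the principal block of
$\GG(q)$, and proved that these satisfy block orthogonality when the Hecke
algebra of $W$ is strongly symmetric. We give a short proof of their theorem.
Each of their values turns out to be a weighted sum of values of one
irreducible character of the Sylow normaliser, with weights independent of the
character. The theorem then follows from the column orthogonality relations of
that finite group.
\end{abstract}


\maketitle

\pagestyle{myheadings}

\section{Introduction}
Let $\ell$ be a prime. A $\ZZ_\ell$-spets is a datum which behaves like a
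finite reductive group, but whose Weyl group $W$ may be any spetsial reflection
group on a $\ZZ_\ell$-lattice~$\La$. For a simply connected $\ZZ_\ell$-spets
$\GG$ and suitable $q$, Kessar, Malle and Semeraro \cite{KMS,KMS2} constructed
a Sylow $\ell$-subgroup $S$ of $\GG(q)$, a fusion system $\cF$ on $S$ and a
principal block $B_0$, whose characters are symbols equipped with degrees. In
\cite{KMS3}, for $\ell\nmid|W|$ and $q\equiv1\pmod\ell$, they went on to define
values $\chi(t)$ for $\chi\in\Irr(B_0)$ and $t\in S$. These form the
\emph{partial character table} $\cX$ of $B_0$. Their main result
\cite[Thm~1.2]{KMS3} says that $\cX$ obeys the same orthogonality relation as
the principal block of a finite group:

\begin{thm}[Kessar--Malle--Semeraro]   \label{thm:main}
 Suppose that $\GG=(W,\La)$ is a simply connected $\ZZ_\ell$-spets, where
 $\ell>2$ is very good for $\GG$ and does not divide $|W|$, and that
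 $q\in1+\ell^a\ZZ_\ell^\times$ for some $a\ge1$. If the Hecke algebra
 $\cH(W,\bu)$ is strongly symmetric, then any $t,t'\in S$ satisfy
 $$\sum_{\chi\in\Irr(B_0)}\chi(t)\chi(t'^{-1})
   =\begin{cases}\dim(B_0(t))&\text{if $t$ and $t'$ are $\cF$-conjugate,}\\
                 0&\text{otherwise.}\end{cases}$$
 Here $B_0(t)$ is the principal block of the centraliser $C_\GG(t)$.
\end{thm}

The purpose of this note is to give a simpler proof, both of this theorem and
of its version for arbitrary admissible specialisations \cite[Thm~3.5]{KMS3}.
The characters $\ga$ of $B_0$ are labelled in the same way as the irreducible
characters $\rho$ of the Sylow normaliser $S\rtimes W$. We show that
corresponding characters satisfy
\begin{equation}   \label{eq:intro}
  \ga(t)=\frac{p_t}{|C_W(t)|}\sum_{w\in C_W(t)}\tau(w^{-1})\,\rho(tw),
\end{equation}
where the scalar $p_t$ and the class function $\tau$ on $W$ come from the Hecke
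algebra and do not depend on $\ga$. So the column of $\cX$ at $t$ is a linear
combination of columns of the character table of $S\rtimes W$, taken at
elements with $\ell$-part $t$. Theorem~\ref{thm:main} is then read off from
the orthogonality of those columns.

The proof in \cite[\S3.3]{KMS3} expands the scalar product by the Mackey
formula into a sum over three systems of double cosets. It settles the case of
a central element by a vanishing lemma for sums over orbits of characters with
prescribed stabiliser, and reduces the general case to this one by regrouping
the double cosets. None of these steps is needed here. We do take from
\cite{KMS3} the function $\tau$ and its behaviour under restriction, for which
we include a proof. The closest precursor of \eqref{eq:intro} is
\cite[Prop.~3.4]{KMS3}, which identifies $\cX$ at $x=1$ with part of the
character table of $S\rtimes W$. The idea of comparing a form coming from the
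Hecke algebra with the group algebra of $S\rtimes W$ appears in \cite{KMS2},
where it is applied to character degrees. For Weyl groups, the close relation
between $B_0$ and the Sylow normaliser goes back to Puig \cite{Pu90} (see also
the isotypies of \cite[\S5]{BMM93}), and deriving orthogonality relations
section by section is a classical argument of Brauer (see \cite[Ch.~5]{Na98}).

Strong symmetry is expected to hold for every $W$; for known cases see
\cite[Prop.~3.5]{KMS2}. The existence of the canonical symmetrising form has
recently been established in general \cite{CCPP}. What we use, as does the
original proof \cite[Rem.~3.9]{KMS3}, is its compatibility with parabolic
subalgebras. This is a separate conjecture (see \cite{CC20} and
\cite[\S2.3]{CCPP}), and it remains a hypothesis here.
\medskip

In \S\ref{sec:background} we fix notation for semidirect products and Hecke
algebras. In \S\ref{sec:refl} we recall the definition of $\cX$, prove
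\eqref{eq:intro} (Proposition~\ref{prop:value}) and deduce orthogonality for
all $\ZZ_\ell$-reflection groups of order prime to $\ell$ with strongly
symmetric Hecke algebra (Theorem~\ref{thm:orth}). Theorem~\ref{thm:main} is a
special case, as we explain in \S\ref{sec:spets}.

\section{Background}   \label{sec:background}

\subsection{Characters of finite groups}
Class functions take values in a field of characteristic~$0$ containing all
roots of unity. We write $g^n:=n^{-1}gn$, and
$\langle\alpha,\beta\rangle_H:=|H|^{-1}\sum_{h\in H}\alpha(h)\beta(h^{-1})$
for class functions $\alpha,\beta$ on groups containing $H$. The column
orthogonality relations for a finite group $N$ \cite[\S2.5]{Se77} state that
\begin{equation}   \label{eq:column}
  \sum_{\rho\in\Irr(N)}\rho(g)\rho(h^{-1})=|\{n\in N\mid g^n=h\}|
  \qquad\text{for all $g,h\in N$.}
\end{equation}

Suppose that $N=T\rtimes W$ with $T$ abelian. For $t\in T$ and
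$\tht\in\Irr(T)$ let $W_t$ and $W(\tht)$ be their stabilisers in $W$, and put
$W_t(\tht):=W_t\cap W(\tht)$. The characters
$\rho_{\tht,\vhi}:=\Ind_{TW(\tht)}^N(\tht\otimes\vhi)$, with $\tht$ running
over representatives of $\Irr(T)/W$ and $\vhi$ over $\Irr(W(\tht))$, are
distinct and make up $\Irr(N)$ \cite[\S8.2]{Se77}. As coset representatives
for $TW(\tht)$ can be chosen in $W$, the formula for an induced character reads
\begin{equation}   \label{eq:induced}
  \rho_{\tht,\vhi}(tw)=\frac1{|W(\tht)|}
  \sum_{\substack{v\in W\\ w^v\in W(\tht)}}\tht(t^v)\,\vhi(w^v)
  \qquad\text{for $t\in T$, $w\in W$.}
\end{equation}

\subsection{Hecke algebras}   \label{subsec:hecke}
Let $W\le\GL(\La)$ be a finite $\ZZ_\ell$-reflection group. Its
\emph{parabolic subgroups} are the pointwise stabilisers of subsets of $\La$.
We recall the standard set-up from \cite[\S3]{KMS2}. The generic Hecke algebra
$\cH(W,\bu)$ has parameters $u_{rj}$, indexed by the classes of distinguished
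reflections $r\in W$ and by $0\le j<o(r)$. Choose roots $\tu_{rj}$ with
$\tu_{rj}^{\,z}=\ze_r^{-j}u_{rj}$, where $\ze_r$ is the non-trivial eigenvalue
of $r$ and $z\ge1$ is a suitable integer, and extend scalars to
$A:=\ZZ_\ell[\tu_{rj}^{\pm1}]$.

Each parabolic subgroup $P\le W$ gives a subalgebra $\cH_P$ of
$\cH_W:=\cH(W,\bu)$, which is split semisimple over the field of fractions of
$A$. The specialisation $\tu_{rj}\mapsto1$ turns the inclusion
$\cH_P\subseteq\cH_W$ into the inclusion of group algebras. By Tits'
deformation theorem \cite[Thm~7.4.6]{GP}, the irreducible characters of $\cH_P$
can be labelled $\chi_\la$, for $\la\in\Irr(P)$, so that $\chi_\la$ specialises
to $\la$. The Schur element $f_\la^P\in A$ specialises to $|P|/\la(1)$, and the
\emph{canonical form} of $\cH_P$ is $\sum_\la\chi_\la/f_\la^P$.

If $\cH(W,\bu)$ is \emph{strongly symmetric}, then by definition
\cite[Def.~3.4(2)]{KMS2} the canonical form of $\cH_W$ restricts to that of
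$\cH_P$:
\begin{equation}   \label{eq:strong}
  \sum_{\vhi\in\Irr(W)}\frac{\chi_\vhi|_{\cH_P}}{f_\vhi^W}
  =\sum_{\la\in\Irr(P)}\frac{\chi_\la}{f_\la^P}
  \qquad\text{for every parabolic $P\le W$.}
\end{equation}
This is the only part of that definition which we shall use.

An \emph{admissible specialisation} is a $\ZZ_\ell$-algebra homomorphism
$\psi_\ba:A\to\ZZ_\ell[x^{\pm1/z}]$ of the form $\tu_{rj}\mapsto x^{a_{rj}/z}$
with $a_{rj}\in\ZZ$. We fix one and set $c_\la^P:=\psi_\ba(f_\la^P)$. This is
non-zero, since it takes the value $|P|/\la(1)$ at $x^{1/z}=1$. Working over
the field $\overline{\QQ}_\ell(x^{1/z})$, define a class function on $W$ by
$$\tau:=\sum_{\vhi\in\Irr(W)}\vhi/c_\vhi^W.$$

\begin{lem}   \label{lem:tau}
 If $\cH(W,\bu)$ is strongly symmetric, then
 \begin{equation}   \label{eq:tau}
  \langle\tau,\la\rangle_P=1/c_\la^P\qquad
  \text{for every parabolic $P\le W$ and all $\la\in\Irr(P)$.}
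 \end{equation}
\end{lem}

\begin{proof}
Write $\chi_\vhi|_{\cH_P}=\sum_\la m_{\vhi\la}\chi_\la$ with integers
$m_{\vhi\la}$. Specialising to the group algebras shows that
$m_{\vhi\la}=\langle\vhi,\la\rangle_P$. The $\chi_\la$ are linearly
independent, so \eqref{eq:strong} gives
$\sum_\vhi\langle\vhi,\la\rangle_P/f_\vhi^W=1/f_\la^P$. Now apply $\psi_\ba$,
which annihilates none of the denominators.
\end{proof}

\section{Partial character tables for $\ZZ_\ell$-reflection groups}
\label{sec:refl}
In this section $W\le\GL(\La)$ is a $\ZZ_\ell$-reflection group of order prime
to $\ell$, and $\psi_\ba$ is an admissible specialisation. Fix $a\ge1$, let
$T:=\La/\ell^a\La$, written multiplicatively, and put $N:=T\rtimes W$.

\subsection{The principal block}
The definitions below rely on the known fact \cite[Prop.~2.3]{KMS} that every
subgroup $H=W_t(\tht)$, and so in particular every $W_t$ and $W(\tht)$, is
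parabolic. To see this, let $P\ge H$ be the pointwise stabiliser of $\La^H$.
Averaging over $H$ and averaging over $P$ define the same projection of $\La$
onto $\La^H$. Hence $H$ and $P$ have the same fixed points on $T$ and on
$\Irr(T)$, which forces $P=H$.

The following combines Definitions~3.1 and~3.2 of \cite{KMS3}.

\begin{defn}   \label{def:table}
 The characters of the \emph{principal block} $B_0$ of $(W,\La)$ are symbols
 $\ga_{\tht,\vhi}=\ga_{\tht,\vhi}^W$, one for each
 $\rho_{\tht,\vhi}\in\Irr(N)$, with \emph{degrees}
 $$\ga_{\tht,\vhi}^W(1):=c_1^W/c_\vhi^{W(\tht)}.$$
 The sum of the squares of the degrees is denoted $\dim(B_0)$. For $t\in T$,
 the same definition with $W_t$ in place of $W$ gives the block $B_0(t)$. The
 \emph{value} of $\ga_{\tht,\vhi}$ at $t$ is
 \begin{equation}   \label{eq:def}
  \ga_{\tht,\vhi}(t):=\sum_{v\in W_t\backslash W/W(\tht)}\tht(t^v)
  \sum_{\la\in\Irr(W_{t^v}(\tht))}
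  \big\langle\vhi,\Ind_{W_{t^v}(\tht)}^{W(\tht)}\la\big\rangle_{W(\tht)}\,
  \ga_{\tht,\la}^{W_{t^v}}(1).
 \end{equation}
\end{defn}

At $t=1$ the value \eqref{eq:def} is just the degree.

\subsection{A formula for the character values}
From now on assume that $\cH(W,\bu)$ is strongly symmetric. Put
$p_t:=c_1^{W_t}$. By \eqref{eq:tau} we have
$1/p_t=\langle\tau,1\rangle_{W_t}$, so $p_t$ depends only on the $W$-class
of~$t$.

\begin{prop}   \label{prop:value}
 For all $\ga_{\tht,\vhi}\in\Irr(B_0)$ and $t\in T$,
 $$\ga_{\tht,\vhi}(t)
   =\frac{p_t}{|W_t|}\sum_{w\in W_t}\tau(w^{-1})\,\rho_{\tht,\vhi}(tw).$$
 In particular, $\ga_{\tht,\vhi}$ is constant on $W$-classes.
\end{prop}

\begin{proof}
Let $v\in W$ and $P:=W_{t^v}(\tht)$. By Frobenius reciprocity and
\eqref{eq:tau}, the inner sum in \eqref{eq:def} equals
$$p_t\sum_{\la\in\Irr(P)}\langle\vhi,\la\rangle_P\,\langle\tau,\la\rangle_P
  =p_t\,\langle\vhi,\tau\rangle_P.$$
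This and $\tht(t^v)$ depend only on the double coset $W_tvW(\tht)$, which has
$|W_t|\,|W(\tht)|/|P|$ elements. Summing over all $v\in W$ instead, we get
$$\ga_{\tht,\vhi}(t)=\frac{p_t}{|W_t|\,|W(\tht)|}\sum_{v\in W}\tht(t^v)
  \sum_{y\in W_{t^v}(\tht)}\vhi(y)\,\tau(y^{-1}).$$
The elements $y$ are the $w^v$ with $w\in W_t$ and $w^v\in W(\tht)$, and
$\tau(y^{-1})=\tau(w^{-1})$. Interchanging the sums over $v$ and $w$ and using
\eqref{eq:induced} gives the claim.
\end{proof}

\subsection{Block orthogonality}
The next result contains \cite[Thm~3.5]{KMS3}. We do not assume $(W,\La)$ to be
simply connected.

\begin{thm}   \label{thm:orth}
 Let $(W,\La)$ be a $\ZZ_\ell$-reflection group with $\ell\nmid|W|$ and
 strongly symmetric Hecke algebra. For every admissible specialisation, every
 $a\ge1$ and all $t,t'\in T$,
 $$\sum_{\ga\in\Irr(B_0)}\ga(t)\ga(t'^{-1})
   =\begin{cases}\dim(B_0(t))&\text{if $t$ and $t'$ are $W$-conjugate,}\\
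                 0&\text{otherwise.}\end{cases}$$
\end{thm}

\begin{proof}
Apply Proposition~\ref{prop:value} to $t$ and to $t'^{-1}$, in the second case
with summation variable $w'^{-1}$. By \eqref{eq:column} the left hand side
becomes
$$\frac{p_t\,p_{t'}}{|W_t|\,|W_{t'}|}\sum_{w\in W_t}\sum_{w'\in W_{t'}}
  \tau(w^{-1})\tau(w')\,|\{n\in N\mid(tw)^n=t'w'\}|.$$
Now $t$ and $w$ commute, so they are the $\ell$-part and the $\ell'$-part of
$tw$, and likewise for $t'w'$. Thus $(tw)^n=t'w'$ if and only if $t^n=t'$ and
$w^n=w'$. If $t$ and $t'$ are not $W$-conjugate there is no such $n$, and the
sum is zero.

Otherwise we may assume that $t'=t$. The condition $t^n=t$ means that
$n\in TW_t$, so
\begin{equation}   \label{eq:diag}
  \sum_{\ga\in\Irr(B_0)}\ga(t)\ga(t^{-1})
  =\frac{p_t^2}{|W_t|^2}\sum_{w,w'\in W_t}
   \tau(w^{-1})\tau(w')\,|\{n\in TW_t\mid w^n=w'\}|.
\end{equation}
All we have used about $\tau$ is that it is a class function satisfying
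\eqref{eq:tau}. This remains true for the restriction of $\tau$ to $W_t$, whose
parabolic subgroups are parabolic in $W$. Hence \eqref{eq:diag} also holds with
$(W_t,1)$ in place of $(W,t)$. This replacement leaves the right hand side
unchanged and turns the left hand side into $\dim(B_0(t))$.
\end{proof}

The argument also yields a closed formula for the dimension.

\begin{cor}   \label{cor:dim}
 In the situation of Theorem~\ref{thm:orth},
 $$\dim(B_0(t))
   =\frac{p_t^2}{|W_t|}\sum_{w\in W_t}|C_T(w)|\,\tau(w)\tau(w^{-1}).$$
\end{cor}

\begin{proof}
In \eqref{eq:diag} write $n=sv$ with $s\in T$ and $v\in W_t$. Then $w^n$ lies
in $W_t$ precisely when $s\in C_T(w)$, and in that case
$\tau(w^n)=\tau(w^v)=\tau(w)$.
\end{proof}

\begin{rem}
For $\rho=\rho_{\tht,\vhi}$ write
$\rho(tw)=\sum_{\mu\in\Irr(W_t)}d_{\rho\mu}^t\,\mu(w)$ for $w\in W_t$, so that
the $d_{\rho\mu}^t$ are the generalised decomposition numbers of $N$ at $t$. By
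\eqref{eq:tau}, Proposition~\ref{prop:value} can be restated as
$$\ga_{\tht,\vhi}(t)=\sum_{\mu\in\Irr(W_t)}d_{\rho\mu}^t\,\ga_{1,\mu}^{W_t}(1).$$
This has the shape of Brauer's second main theorem, with the degrees
$\ga_{1,\mu}^{W_t}(1)$ playing the role of the degrees of the irreducible
Brauer characters of $B_0(t)$.
\end{rem}

\section{Partial character tables for $\ZZ_\ell$-spetses}   \label{sec:spets}
Let $\GG$, $q$ and $a$ be as in Theorem~\ref{thm:main}. Take for $\psi_\ba$ the
\emph{spetsial specialisation}, given by $a_{r0}=1$ and $a_{rj}=0$ for $j>0$.
The objects in the statement of that theorem are then those of
\S\ref{sec:refl}, as follows.
\begin{enumerate}[\rm(a)]
 \item We have $S=T$, the fusion system $\cF$ is that of $N$ on $T$, and
  $C_\GG(t)=(W_t,\La)$ (see \cite[Ex.~4.4]{KMS2} and \cite[\S6.2]{KMS}).
 \item The characters of the principal blocks of $\GG(q)$ and $C_\GG(t)$, with
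  their degrees, are those of $B_0$ and $B_0(t)$ in
  Definition~\ref{def:table} (see \cite[Def.~4.1, Lemma~4.10]{KMS2}). Here $T$
  is identified with $\Irr(T)$ by a $W$-equivariant bijection. These degrees
  are polynomials in $x$.
 \item The table $\cX$ is defined by \eqref{eq:def} (this is
  \cite[Def.~4.1]{KMS3}).
\end{enumerate}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By (a), $\cF$-conjugacy on $S$ is $W$-conjugacy on $T$. By (b) and (c), the
assertion is therefore Theorem~\ref{thm:orth} for the spetsial specialisation.
It is an identity of polynomials in $x$, so it also holds at $x=q$.
\end{proof}

\begin{exmp}
Let $W=\{1,r\}$ act on $\La=\ZZ_\ell$, the case of $\operatorname{SL}_2(q)$.
The specialised Schur elements are $1+x$ and $1+x^{-1}$, so $\tau(1)=1$ and
$\tau(r)=(1-x)/(1+x)$. Corollary~\ref{cor:dim} gives
$$\dim(B_0)=\tfrac12\big(\ell^a(x+1)^2+(x-1)^2\big).$$
This agrees with the list of degrees in $B_0$, which consists of $1$, $x$ and
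$(\ell^a-1)/2$ copies of $x+1$.
\end{exmp}

\end{document}
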